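\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbf C}}
\newcommand{\ball}{{\mathbf B}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\cover}{\widetilde\Omega}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hess}{\operatorname{Hess}}

\newtheorem*{main}{Main theorem}
\newtheorem*{pinching}{Pinching theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{reproducing}{Reproducing lemma}
\newtheorem*{peak}{Peak section lemma}
\newtheorem*{tracelemma}{Trace lemma}
\newtheorem*{balancing}{Balancing lemma}
\newtheorem*{comparison}{Comparison lemma}
\newtheorem*{oscillation}{Oscillation lemma}

\begin{document}

\title{Lu Qi-Keng Domains of Finite Type Are Simply Connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A smoothly bounded pseudoconvex domain of finite type in~$\C^n$ whose
Bergman kernel function has no zeroes is simply connected. The
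opposite implication, which is false in general, holds in the presence
of a complete K\"ahler metric whose holomorphic sectional curvature is
close to a negative constant.
\end{abstract}

The Bergman kernel function $K(z,w)$ of a bounded domain is positive
on the diagonal, but it may vanish elsewhere. The domains on which it
never vanishes are named after Lu Qi-Keng \cite{Lu}, who singled out
this property because it allows Bergman's representative coordinates
to be defined on the whole domain. Skwarczy\'nski \cite{Skw} found
zeroes on an annulus. Suita and Yamada \cite{SY} then proved that
among smoothly bounded plane domains, the Lu Qi-Keng domains are
exactly the simply connected ones.

In higher dimensions, one half of this equivalence has collapsed. Boas
constructed a contractible strongly pseudoconvex domain whose kernel
has zeroes \cite{Boas86}, and he showed that the Lu Qi-Keng domains
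are nowhere dense among bounded domains of holomorphy \cite{Boas96}.
Even convexity does not prevent zeroes \cite{BFS}. The positive
results concern explicit kernels and small $C^\infty$~perturbations of
the ball \cite{GK}; see the survey \cite{Boas00}. Two questions remain
after these examples. Does the other half of the theorem of Suita and
Yamada survive? And what feature of plane domains is responsible for
the half that does not?

The answer to the first question is yes, in every dimension. I have
not found this implication in the literature for $n\ge2$.

\begin{main}
Let $\Omega$ be a bounded pseudoconvex domain in~$\C^n$ with
$C^\infty$~boundary of finite type, for instance a strongly
pseudoconvex domain. If the Bergman kernel function of~$\Omega$ has no
zeroes, then $\Omega$~is simply connected.
\end{main}

Thus a nontrivial fundamental group produces zeroes on every domain in
this class, and not only on a generic one. The group is arbitrary: it
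may be perfect, or have no nontrivial finite quotient. Since a Runge
domain in~$\C^2$ has no homology above degree one, a Runge domain
in~$\C^2$ that satisfies the hypotheses is contractible.

The punctured disc shows that some boundary regularity is needed.
Pseudoconvexity is needed too. Delete from the unit ball in~$\C^2$ a
thin tube around a small unknotted two-sphere. What is left is not
simply connected, but its holomorphic functions extend across the
tube, so its kernel is uniformly close to the kernel of the ball,
which is bounded away from zero.

As for the second question, the relevant feature is curvature. Every
bounded plane domain has a complete metric of constant negative
curvature, and an approximate form of this property suffices in every
dimension. No boundary is involved, so I state the result for
manifolds. There $K$~denotes the reproducing kernel of the
square-integrable holomorphic $n$-forms, $|K|$~is its pointwise norm,
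and $d$~is the distance.

\begin{pinching}
For every $n$ and every $\eta>0$ there is an $\epsilon>0$ with the
following property. Let $X$ be a complete, simply connected K\"ahler
manifold of dimension~$n$ whose holomorphic sectional curvature lies
in $[-4-\epsilon,-4+\epsilon]$. Then the Bergman kernel of~$X$ has no
zeroes. Moreover, the function
$U(z,w)=|K(z,w)|\cosh^{n+1}d(z,w)$ satisfies the Harnack inequality
\[
|U(z',w)-U(z,w)|\le\eta\,U(z,w)\qquad\text{whenever } d(z,z')\le1.
\]
\end{pinching}

On the ball, $U$~is constant. For general negatively pinched
manifolds, the kernel is understood on the diagonal \cite{WY}. The
point here is the lower bound at arbitrarily large distances from the
diagonal, with no assumption that the curvature converges at infinity.

\begin{corollary}
For every~$n$ there is an $\epsilon>0$ such that the following holds.
Let $\Omega\subset\C^n$ be a smoothly bounded pseudoconvex domain of
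finite type that has a complete K\"ahler metric with holomorphic
sectional curvature in $[-4-\epsilon,-4+\epsilon]$. Then $\Omega$~is a
Lu Qi-Keng domain if and only if it is simply connected.
\end{corollary}

When $n=1$, this is exactly the theorem of Suita and Yamada. Both
alternatives occur for every~$n$, since the quotient of the ball by a
dilation is biholomorphic to a strongly pseudoconvex Reinhardt domain.

The proof of the main theorem compares the kernel of~$\Omega$ with the
kernel of its universal cover, viewed as a matrix~$M$ over each point
and normalized by~$K$. The absence of zeroes forces $M\le1$ if $M$~is
real, while an index theorem says that the mean of~$M$ is~$1$. The
matrix is not real to begin with, and the main work is to deform the
metric on the fibers until it nearly is.

Several ingredients are borrowed. The link between zero-free kernels
and $L^p$~extremal problems appears in the work of Chen and Zhang
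\cite{CZ}. The index theorem is a version of Atiyah's \cite{Atiyah},
proved by finite propagation speed as in \cite{CGT}; Gromov, Henkin,
and Shubin \cite{GHS} brought Atiyah's trace to coverings of
pseudoconvex manifolds. The deformation is modeled on the balanced
metrics of Donaldson \cite{Donaldson} and Wang \cite{Wang}.

Until the main theorem and its lemmas have been proved, $\Omega$~is a
domain satisfying its hypotheses. I use finite type only through three
known facts.
\begin{enumerate}
\item[(a)] The $\dbar$-Neumann problem is subelliptic in every
positive degree \cite{Catlin87}. Hence the Neumann operator preserves
$C^\infty(\overline\Omega)$ \cite{KN}, and in positive degree the
$k$th eigenvalue of the complex Laplacian grows at least like a
positive power of~$k$.
\item[(b)] The closure~$\overline\Omega$ has a basis of pseudoconvex
neighborhoods \cite{Catlin84,Sibony}.
\item[(c)] Almost every boundary point is strongly pseudoconvex
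\cite{Catlin84}, and every such point is a peak point for the
holomorphic functions that are continuous on~$\overline\Omega$
\cite{HS}.
\end{enumerate}
Write $K_w=K(\cdot,w)$ and $k_w=K_w/\sqrt{K(w,w)}$, and let $\nu$~be
the measure $K(w,w)\,dV(w)$. The absence of zeroes enters through the
first lemma.

\begin{reproducing}
For each $w\in\Omega$, the functions $K_w$ and $1/K_w$ are bounded,
and every integrable holomorphic function~$q$ on~$\Omega$ satisfies
\[
\int_\Omega q\,\frac{\overline{K_w}}{K_w}\,dV=\frac{q(w)}{K(w,w)}.
\]
\end{reproducing}

Let $\pi\colon\cover\to\Omega$ be the universal covering, with deck
group~$\Gamma$ and with the Euclidean structure pulled back
from~$\Omega$. The spaces $E_w=\ell^2(\pi^{-1}(w))$ form a flat
Hilbert bundle. I regard a function~$f$ on~$\cover$ as a section of
this bundle, so that $f(w)$~is the restriction of~$f$ to a fiber and
$|f(w)|$~is its $\ell^2$~norm. Let $H$~be the space of holomorphic
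functions in $L^2(\cover)$. Define $c(w)$ to be the infimum of the
numbers~$c$ such that every $v\in E_w$ is the value at~$w$ of a
holomorphic section~$s$ with $\sup_\Omega|s|\le c|v|$.

\begin{peak}
The function~$c$ is bounded, and $c(w)\to1$ when $w$~tends to a
strongly pseudoconvex boundary point.
\end{peak}

Besides its Hermitian product, $E_w$~carries the bilinear form
$(v,v')=\langle v,\overline{v'}\rangle$. An operator~$Y$ on~$E_w$ has
a complex conjugate~$\overline Y$ and a transpose
$Y^t=\overline Y{}^*$. The bounded operators that commute with~$\Gamma$
form a von Neumann algebra with the trace
$\tau(Y)=\langle Y\delta_x,\delta_x\rangle$, where $\delta_x$~is the
basis vector at any point~$x$ of the fiber. Note that
$\tau(Y^t)=\tau(Y)$ and $|Y\delta_x|^2=\tau(Y^*Y)$. When $\Gamma$~is
finite, $\tau$~is the normalized trace of a matrix.

By a \emph{field} I mean a bounded, norm-continuous section~$Y$ of this
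bundle of algebras. Fields act fiberwise on $L^2(\cover)$. The fields
for which $\|Y\|_1=\int\tau|Y|\,d\nu$ is finite form a Banach
algebra~$\mathcal A$ under the norm $\|Y\|_\infty+\|Y\|_1$.

Let $T(Y)$ be the compression of the field~$Y$ to~$H$. Define
$R_w\colon H\to E_w$ by $R_wf=f(w)/\sqrt{K(w,w)}$. By the Cauchy
estimates, this operator is bounded and is norm-continuous in~$w$. For
an operator~$S$ on~$H$ that commutes with~$\Gamma$, put
$\beta(S)(w)=R_wSR_w^*$. For a field~$g$ with bounded inverse, put
\[
M_g=g\,\beta\bigl(T(g^*g)^{-1}\bigr)\,g^*,\qquad M_\circ=\beta(1).
\]
This is the normalized reproducing kernel of the space~$gH$ on the
diagonal. Indeed, for $v\in E_w$ let
$\phi_v=g\,T(g^*g)^{-1}R_w^*\,g(w)^*v$. Then, for all $\phi\in gH$,
\begin{equation}\label{repro}
\langle\phi,\phi_v\rangle
=\frac{\langle\phi(w),v\rangle}{\sqrt{K(w,w)}},
\qquad
\phi_v(w)=\sqrt{K(w,w)}\,M_g(w)v,
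\end{equation}
and in particular $\|\phi_v\|^2=\langle M_g(w)v,v\rangle$.

Call $g$ \emph{orthogonal} if $g^{-1}=g^t$. In that case
$(gf,gf')=(f,f')$ is an integrable holomorphic function on~$\Omega$
whenever $f,f'\in H$. The map
$C_w\phi=(K_w/\overline{K_w})\,\overline\phi$ is a conjugate-linear
isometry of $L^2(\cover)$, and the reproducing lemma gives
\begin{equation}\label{pair}
\langle\phi,C_w\phi'\rangle=\frac{(\phi(w),\phi'(w))}{K(w,w)}
\qquad\text{for }\phi,\phi'\in gH.
\end{equation}

Finally, write $M_g=1+A+B$, where $B=\frac12(M_g-\overline{M_g})$. Both
$A$ and~$B$ are Hermitian, $A^t=A$, and $B^t=-B$. Consequently
$\tau(B)=\tau(AB)=0$.

\begin{tracelemma}
The integral $\int\tau|M_\circ-1|\,d\nu$ is finite, and
$\int\tau(M_\circ-1)\,d\nu=0$.
\end{tracelemma}

\begin{balancing}
There are orthogonal fields~$g_j$ with $\|g_j(w)\|\le c(w)$ for
all~$w$ such that the corresponding $A_j$ and~$B_j$ belong
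to~$\mathcal A$ and satisfy
\[
\int\tau(A_j)\,d\nu=0,\qquad \lim_{j\to\infty}\int\tau(B_j^2)\,d\nu=0.
\]
\end{balancing}

I deduce the main theorem first and prove the four lemmas afterward.

\begin{proof}[Proof of the main theorem]
Take the fields~$g_j$ from the balancing lemma, and write $M_j$
for~$M_{g_j}$. Given $w$ and a point~$x$ above it, let
$\phi_j\in g_jH$ be the section~$\phi_v$ that belongs to $v=\delta_x$.
By \eqref{repro} and~\eqref{pair}, with all fields evaluated at~$w$,
\begin{align*}
\|\phi_j\|^2&=\tau(M_j)=1+\tau(A_j),\\
\langle\phi_j,C_w\phi_j\rangle&=\tau(M_j^tM_j)
=1+2\tau(A_j)+\tau(A_j^2)-\tau(B_j^2).
\end{align*}
It follows that
\begin{equation}\label{defect}
\tfrac12\|\phi_j-C_w\phi_j\|^2+\tau(A_j^2)+\tau(B_j^2)
=2\tau(B_j^2)-\tau(A_j).
\end{equation}
The left side is nonnegative, and the $\nu$-integral of the right side
tends to zero. Passing to a subsequence, I can therefore fix a
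point~$w$ at which the left side tends to zero. At this point
$|M_j(w)\delta_x-\delta_x|^2=\tau(A_j^2)+\tau(B_j^2)\to0$.

Put $\psi_j=\phi_j/k_w$ and $f_j=g_j^{-1}\psi_j$. Since $1/k_w$ is
bounded and $\|g_j^{-1}\|=\|g_j^t\|\le c$, the $f_j$ form a bounded
sequence in~$H$. Moreover $\psi_j(w)=M_j(w)\delta_x$, and
$\overline{\psi_j}=(C_w\phi_j)/k_w$. Hence
$\psi_j-\overline{\psi_j}\to0$ in $L^2(\cover)$.

The functions $q_j=(f_j,f_j)=(\psi_j,\psi_j)$ are holomorphic
on~$\Omega$ and bounded in~$L^1$, and $q_j-|\psi_j|^2\to0$ in~$L^1$.
Every limit of the~$q_j$ is therefore real-valued, hence constant.
Since $q_j(w)\to1$, both $q_j$ and $|\psi_j|^2$ tend to~$1$
in~$L^1_{\mathrm{loc}}$.

By the Cauchy estimates, a subsequence of the plurisubharmonic
functions~$|f_j|^2$ converges with all derivatives, locally uniformly,
to a plurisubharmonic function~$u$. The inequalities
\[
|q_j|\le|f_j|^2\le c^2|\psi_j|^2
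\]
show that $u\ge1$ everywhere, and that $u\le\kappa^2$ on every open
set where $c\le\kappa$. By the peak section lemma and fact~(c), $u$~is
bounded and tends to~$1$ at almost every boundary point. Harmonic
measure on a smooth boundary is absolutely continuous, so the maximum
principle gives $u\equiv1$. The Laplacian of~$|f_j|^2$ is
$4\sum_k|\partial f_j/\partial z_k|^2$, so $df_j\to0$ locally
uniformly on~$\Omega$, in the $\ell^2$~norm.

Suppose now that some smooth loop based at~$w$ is not contractible.
Lifting the loop gives a permutation of $\pi^{-1}(w)$ that has no
fixed point and commutes with~$\Gamma$. It defines a unitary
operator~$Z$ on~$E_w$ with $\tau(Z)=0$. Integrating $df_j$ around the
loop shows that $|(Z-1)f_j(w)|\to0$. On the other hand,
$f_j(w)-g_j(w)^{-1}\delta_x\to0$, and because $\tau$~is a trace,
\[
|(Z-1)g_j(w)^{-1}\delta_x|^2
\ge\frac{\tau\bigl((Z-1)^*(Z-1)\bigr)}{\|g_j(w)\|^2}
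\ge\frac2{c(w)^2}.
\]
This contradiction proves the theorem.
\end{proof}

\begin{proof}[Proof of the reproducing lemma]
By fact~(a), the Bergman projection preserves
$C^\infty(\overline\Omega)$. Bell and Ligocka \cite{BL} showed that in
this situation $K$~is smooth on $\overline\Omega\times\Omega$, and
$K(p,\cdot)$ is not identically zero for any boundary point~$p$. Since
$K(p,\cdot)$ is a locally uniform limit of zero-free antiholomorphic
functions, it is zero-free by Hurwitz's theorem. Thus $K_w$ is
continuous and nowhere zero on~$\overline\Omega$.

It remains to show that $\int h\overline{K_w}\,dV=h(w)$ for every
integrable holomorphic function~$h$, for then I can take $h=q/K_w$.
Let $\chi$~be a smooth bump function with integral~$1$ that is radial
about~$w$. Kohn's formula gives $K_w=\chi-\dbar^*\alpha$, where the
form~$\alpha$ is smooth on~$\overline\Omega$ and has vanishing normal
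component on the boundary. Multiply~$\alpha$ by standard cutoff
functions~$\chi_\epsilon$ of the distance to the boundary. The
boundary condition makes the functions $\dbar^*(\chi_\epsilon\alpha)$
uniformly bounded, and they tend pointwise to~$\dbar^*\alpha$. Each of
them is orthogonal to~$h$. By dominated convergence, so
is~$\dbar^*\alpha$.
\end{proof}

I will use H\"ormander's estimate in the following form
\cite[Chap.~VIII, Theorem~6.1]{Demailly}. On a Stein manifold with
K\"ahler form~$\omega$, let the weight~$\varphi$ satisfy
$i\partial\dbar\varphi\ge\lambda\omega$ with $\lambda>0$. Then every
$\dbar$-closed $(n,q)$-form~$\alpha$ in $L^2(e^{-\varphi})$, where
$q\ge1$, equals $\dbar u$ for some~$u$ with
$\int|u|^2e^{-\varphi}\le\lambda^{-1}\int|\alpha|^2e^{-\varphi}$.
Coverings of pseudoconvex domains are Stein, and on them $(n,q)$-forms
can be identified with $(0,q)$-forms.

\begin{proof}[Proof of the peak section lemma]
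The covering~$\pi$ extends over a collar neighborhood
of~$\overline\Omega$. By fact~(b), it therefore extends over a bounded
pseudoconvex domain $\Omega'\supset\overline\Omega$. Fix a radius so
small that the ball of this radius about any point of~$\overline\Omega$
is contained in~$\Omega'$.

Given $w\in\Omega$ and $v\in E_w$, extend~$v$ to a locally constant
function over the ball about~$w$, and multiply it by a cutoff function.
Correct the result by solving a $\dbar$-equation on
$\pi^{-1}(\Omega')$ with the weight $2n\log|z-w|+|z|^2$. This produces
a holomorphic function~$s$ with $s(w)=v$ whose $L^2$~norm is at most
$C|v|$, where $C$~is independent of $w$ and~$v$. By the Cauchy
estimates, with a larger~$C$,
\[
|s(z)|\le(1+C|z-w|)\,|v|\qquad\text{for }z\in\overline\Omega.
\]
Hence $c$~is bounded.

If $F$~peaks at the boundary point~$p$, then the sections
$s\cdot(F/F(w))^k$ show that
\[
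\limsup_{w\to p}c(w)\le\sup_{z\in\overline\Omega}\,(1+C|z-p|)\,|F(z)|^k.
\]
The right side tends to~$1$ as $k\to\infty$, and clearly $c\ge1$.
\end{proof}

In the next two proofs, $\Tr$~is Atiyah's trace \cite{Atiyah} on the
operators over~$\cover$ that commute with~$\Gamma$. For a positive
operator with a smooth kernel, it is the integral of the diagonal of
the kernel over a fundamental domain.

\begin{proof}[Proof of the trace lemma]
On both $\Omega$ and~$\cover$, let $D=\dbar+\dbar^*$ act on
square-integrable $(0,q)$-forms of all degrees. Here $\dbar$~has its
maximal domain, so $D$~is self-adjoint. H\"ormander's estimate with
the weight~$|z|^2$ shows that the null space of~$D$ consists of the
holomorphic functions.

Multiplication by a bounded Lipschitz function preserves the domain
of~$D$, and its commutator with~$D$ is bounded by the Lipschitz
constant. The usual energy estimate then shows that $e^{itD}$
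propagates supports with speed at most~$1$ in the path metric.

Since the boundary is smooth, there is an $\epsilon>0$ such that every
ball of radius~$4\epsilon$ in the path metric of~$\Omega$ is evenly
covered. Suppose that $\alpha$~is in the domain of~$D$ and is
supported in a ball of radius~$\epsilon$. For $|t|\le\epsilon$, the
form $e^{itD}\alpha$ lifts to a single sheet of the covering. The lift
solves the same evolution equation on~$\cover$, so it is the evolution
of the lift of~$\alpha$.

Choose an even Schwartz function $\theta\ge0$ with $\theta(0)=1$ whose
Fourier transform is supported in $(-\epsilon,\epsilon)$. The operator
$\theta(D)$ preserves degrees, and it has a smooth kernel by interior
ellipticity. Let $\Theta$ and~$\widetilde\Theta$ be its kernels on
$\Omega$ and on~$\cover$. By the preceding paragraph, for points $x$
and~$y$ above~$w$,
\begin{equation}\label{local}
\widetilde\Theta(x,x)=\Theta(w,w),\qquad
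\widetilde\Theta(x,y)=0\quad\text{if }x\ne y.
\end{equation}

By fact~(a), the trace~$t_q$ of $\theta(D)$ on $(0,q)$-forms
on~$\Omega$ is finite when $q\ge1$. By~\eqref{local}, the same number
is Atiyah's trace of $\theta(D)$ on $(0,q)$-forms on~$\cover$. On
either space, let $r_q$~be the trace of $\theta(D)$ on
$(\ker\dbar)^\perp$ in degree~$q$. The polar decomposition of~$\dbar$
identifies this subspace with $\ker\dbar$ in degree $q+1$, and the
identification commutes with $\theta(D)$ and with~$\Gamma$. Hence
$t_q=r_{q-1}+r_q$ for $q\ge1$, and $r_n=0$. Therefore
$r_0=t_1-t_2+\cdots$ is finite and is the same on both spaces.

On functions, $\theta(D)$ is the sum of the Bergman projection and a
positive operator of trace~$r_0$. Call the kernels of these positive
operators $L$ and~$\widetilde L$. The matrix of
$K(w,w)M_\circ(w)$ is the Bergman kernel of~$\cover$ restricted to the
fiber over~$w$. So \eqref{local} gives
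\[
K(w,w)\bigl(M_\circ(w)-1\bigr)
=L(w,w)\cdot1-\bigl[\widetilde L(x,y)\bigr]_{x,y\in\pi^{-1}(w)}.
\]
Both terms on the right are positive operators, and the trace~$\tau$
of each has integral~$r_0$ over~$\Omega$. The lemma follows.
\end{proof}

\begin{proof}[Proof of the balancing lemma]
I begin with two inequalities. Let $g$~be an orthogonal field and
$s$~a bounded holomorphic section. Put $\sigma=\sup|gs|$,
$v=g(w)s(w)$, and $M=M_g(w)$. The section $\phi=k_w\,gs$ lies in~$gH$,
has norm at most~$\sigma$, and equals $\sqrt{K(w,w)}\,v$ at~$w$. By
\eqref{repro} and~\eqref{pair},
\[
\langle\phi,\phi_v\rangle=|v|^2,\qquad
\langle\phi,C_w\phi_{\overline v}\rangle
=\langle\overline Mv,v\rangle=\|\phi_{\overline v}\|^2.
\]
The Cauchy--Schwarz inequality now gives
\begin{equation}\label{two}
|v|^4\le\sigma^2\langle Mv,v\rangle,\qquad
\langle\overline Mv,v\rangle\le\sigma^2.
\end{equation}
Taking $g=1$ shows that $\|M_\circ(w)\|\le c(w)^2$. Together with the
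trace lemma, this yields $M_\circ-1\in\mathcal A$.

Next I check that $M_g$ depends well on~$g$. Let $\mathcal L$~be the
Banach space of operators~$S$ on~$H$ that commute with~$\Gamma$ and
have finite norm $\|S\|+\Tr|S|$. For positive $S$ and~$Y$,
\begin{equation}\label{duality}
\Tr S=\int\tau(\beta(S))\,d\nu,\qquad
\Tr\bigl(S\,T(Y)\bigr)=\int\tau\bigl(\beta(S)Y\bigr)\,d\nu.
\end{equation}
The first formula is the description of~$\Tr$ by kernels. Both sides of
the second are the squared Hilbert--Schmidt norm of $Y^{1/2}S^{1/2}$.
By linearity, the first formula holds for all $S\in\mathcal L$, and the
second for bounded~$S$ and $Y\in\mathcal A$. Since $M_\circ$~is
bounded, the maps $T\colon\mathcal A\to\mathcal L$ and
$\beta\colon\mathcal L\to\mathcal A$ are bounded, and $\beta$~takes
bounded operators to bounded fields.

Suppose that $g\in1+\mathcal A$ has a bounded inverse, and abbreviate
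$h=g^*g$ and $T=T(h)$. Then $T^{-1}-1=-T^{-1}T(h-1)\in\mathcal L$, and
\[
M_g-M_\circ=(g-1)\beta(T^{-1})g^*+\beta(T^{-1})(g^*-1)+\beta(T^{-1}-1).
\]
Thus $M_g-1\in\mathcal A$. On a set where $\|g\|_\infty$ and
$\|g^{-1}\|_\infty$ are bounded, the norm of $M_g-1$ in~$\mathcal A$ is
at most a constant times $1+\|g-1\|_1$. If $\|g-1\|_1$ is bounded as
well, then $M_g-1$ is a Lipschitz function of $g-1\in\mathcal A$.
Furthermore, \eqref{duality} gives
\[
\int\tau(M_g-M_\circ)\,d\nu
=\Tr\bigl(T^{-1}(T-1)\bigr)+\Tr(T^{-1}-1)=0.
\]
By the trace lemma, $\int\tau(A)\,d\nu=0$ for every such~$g$.

Now solve in $1+\mathcal A$ the ordinary differential equation
\[
\frac{dg}{dt}=-\tfrac12Bg,\qquad g(0)=1,
\]
where $B=\frac12(M_g-\overline{M_g})$. Since $B^t=-B$, the solution is
orthogonal as long as it exists.

Fix a bounded holomorphic section $s\not\equiv0$, and put
$y(t,w)=|g(t,w)s(w)|^2$ and $m(t)=\sup_wy(t,w)$. By~\eqref{two},
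\[
\frac{\partial y}{\partial t}
=\tfrac12\bigl(\langle\overline Mv,v\rangle-\langle Mv,v\rangle\bigr)
\le\frac12\Bigl(m-\frac{y^2}m\Bigr)\le m-y.
\]
Hence $e^tm(t)\le m(0)+\int_0^te^{t'}m(t')\,dt'$, and Gronwall's
inequality gives $m(t)\le m(0)$. So the flow never increases the
supremum norm of a holomorphic section. By the definition of~$c$,
\[
\|g(t,w)^{-1}\|=\|g(t,w)\|\le c(w).
\]
The estimates above then show that $\|g-1\|_1$ grows at most
exponentially, so the solution exists for all $t\ge0$.

Finally, consider $F(t)=\Tr\log T$, which is finite because
$T-1\in\mathcal L$. Since $dh/dt=-g^*Bg$, formula~\eqref{duality} gives
\[
F'(t)=\Tr\Bigl(T^{-1}\frac{dT}{dt}\Bigr)
=-\int\tau(M_gB)\,d\nu=-\int\tau(B^2)\,d\nu.
\]
Orthogonality of~$g$ implies that $\overline h=h^{-1}$, so
$\tau(\log h)=0$. The logarithm is operator concave, so
$\log T\ge T(\log h)$ by Davis's inequality \cite{Davis}. Therefore
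\[
F(t)\ge\int\tau\bigl((M_\circ-1)\log h\bigr)\,d\nu
\ge-2\log(\sup c)\,\|M_\circ-1\|_1.
\]
Thus $F$~is bounded below, and $F'(t_j)\to0$ along some sequence of
times. The fields $g_j=g(t_j)$ have the required properties.
\end{proof}

I turn to the pinching theorem. Its models are the boundary Harnack
inequalities of Anderson and Schoen \cite{AS} and Ancona \cite{Ancona}
for positive harmonic functions. The Bergman kernel is not positive,
and $L^2$~estimates will take the place of the maximum principle.

From now on, $X$~is as in the pinching theorem, $\epsilon$~is small,
and constants called~$C$ depend only on~$n$. The K\"ahler
form~$\omega$ is normalized so that on the unit ball~$\ball$ it is
$\omega_\ball=-i\partial\dbar\log(1-|z|^2)$. For $x\in X$ and
$\zeta\in\overline\ball$, put
\[
\rho_x=\log\cosh^2d(x,\cdot),\qquad
b_\zeta(z)=\log\frac{|1-\langle z,\zeta\rangle|^2}{1-|z|^2}.
\]
When $X=\ball$ and $|\zeta|<1$, we have
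$b_\zeta=\rho_\zeta-\rho_\zeta(0)$.

\begin{comparison}
The sectional curvature of~$X$ is at most~$-1/2$. For every~$x$, one
has $|\dbar\rho_x|\le1$ and
$|i\partial\dbar\rho_x-\omega|\le C\epsilon$. The Laplacian of
$d(x,\cdot)$ is at most $2n+1/4$ wherever $d(x,\cdot)\ge r_0$, with
$r_0$ depending only on~$n$.

Suppose that $X_j$ is a sequence of such manifolds with
$\epsilon_j\to0$, and let $x_j,w_j\in X_j$. After passage to a
subsequence, there are a point $\zeta\in\overline\ball$ and
holomorphic embeddings~$\Phi_j$ into~$X_j$ of concentric balls
exhausting~$\ball$, with $\Phi_j(0)=x_j$, such that locally uniformly
\[
\Phi_j^*\omega_j\to\omega_\ball,\qquad
\rho_{x_j}\circ\Phi_j\to b_0,\qquad
\rho_{w_j}\circ\Phi_j-\rho_{w_j}(x_j)\to b_\zeta.
\]
If $|\zeta|=1$, then $d(x_j,w_j)\to\infty$; otherwise
$\Phi_j^{-1}(w_j)\to\zeta$.
\end{comparison}

In particular, once $\epsilon$~is small enough, every point is the
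center of a nearly isometric holomorphic chart of any prescribed
radius.

Fix $w\in X$, and write $r=d(w,\cdot)$ and $U=U(\cdot,w)$. Define a
measure~$\mu$ and an integral operator~$\Pi$ with kernel~$p$ by
\[
d\mu=e^{-(2n+1/2)r}\,dV,\qquad
p(x,y)=\exp\Bigl(-\frac n2\bigl(\rho_w(y)-\rho_w(x)\bigr)
-\frac{n+1}2\rho_x(y)\Bigr).
\]

\begin{oscillation}
Let $\delta>0$. If $\epsilon$~is small enough, depending only on $n$
and~$\delta$, then $U(w)>0$, $U^2\in L^1(\mu)$, and
\[
|U(y)-U(x)|\le\delta\,\bigl(\Pi U^2(x)\bigr)^{1/2}
\qquad\text{whenever }d(x,y)\le1.
\]
\end{oscillation}

\begin{proof}[Proof of the pinching theorem]
I claim first that
\begin{equation}\label{tail}
\int p(x,y)\,e^{d(x,y)/2}\,dV(y)\le C.
\end{equation}
Triangles in~$X$ are uniformly thin. So for every~$y$ there is an
integer $k\ge0$ with the following property. If $x_k$~is the point at
distance~$k$ from~$x$ on the geodesic to~$w$, and $l=d(x_k,y)$, then
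$d(x,y)=k+l+O(1)$ and $r(y)-r(x)=l-k+O(1)$. The integrand is then at
most $Ce^{-k/2-(2n+1/2)l}$. Balls of radius~$l$ have volume at most
$Ce^{(2n+1/4)l}$, and \eqref{tail} follows.

The function $p(x,y)e^{-n\rho_w(x)}$ is symmetric in $x$ and~$y$.
Hence \eqref{tail} implies both that $\Pi$~has norm at most~$C$ on
$L^1(\mu)$ and that $\Pi e^{r/8}\le Ce^{r/8}$.

The next step is a pointwise upper bound for~$U$. When $r(y)>r_0+1$,
let $y^-$~be the point at distance~$1$ from~$y$ on the geodesic
to~$w$. The oscillation lemma gives $U^2\le\Lambda U^2$ at such
points, where
\[
\Lambda G(y)=e^{1/16}G(y^-)+C\delta^2\,\Pi G(y).
\]
Put $\Lambda G(y)=0$ when $r(y)\le r_0+1$. In polar coordinates
about~$w$, the bound on the Laplacian of~$r$ shows that
$G\mapsto G(y^-)$ has norm at most $e^{-1/4}$ on $L^1(\mu)$. If
$\delta$~is small, the positive operator~$\Lambda$ therefore has norm
less than~$1$ on $L^1(\mu)$, and it satisfies
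$\Lambda e^{r/8}\le e^{r/8}$.

Let $a$~be the maximum of~$U^2$ on the set where $r\le r_0+1$. The
positive part~$G$ of $U^2-ae^{r/8}$ belongs to $L^1(\mu)$ and satisfies
$G\le\Lambda G$. So $G$~vanishes, and $U\le\sqrt a\,e^{r/16}$.

Consequently the envelope
\[
W(x)=\max_y\,U(y)\,e^{-d(x,y)/8}
\]
is finite, and the maximum is attained. The envelope is positive
because $U(w)>0$. By \eqref{tail} and the oscillation lemma,
\begin{equation}\label{osc}
|U(y)-U(x)|\le C\delta\,W(x)\qquad\text{whenever }d(x,y)\le1.
\end{equation}

Given~$x$, let $y_0$~be a point at which the maximum is attained, and
let $y_k$~be the point at distance~$k$ from~$y_0$ on the geodesic
to~$x$. Then
\[
W(y_k)\le W(x)\,e^{d(x,y_k)/8}=U(y_0)\,e^{-k/8}.
\]
Summing \eqref{osc} along the geodesic shows, for small~$\delta$, that
\[
U(x)\ge U(y_0)\Bigl(1-C\delta\sum_{k\ge0}e^{-k/8}\Bigr)
\ge\tfrac12U(y_0)\ge\tfrac12W(x).
\]
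Hence $U$~has no zeroes, and \eqref{osc} is the Harnack inequality
with $\eta=2C\delta$.
\end{proof}

\begin{proof}[Proof of the comparison lemma]
By polarization, the curvature tensor differs by $O(\epsilon)$ from the
tensor of constant holomorphic sectional curvature~$-4$. In
particular, the sectional curvature is at most~$-1/2$, and the
exponential maps are diffeomorphisms.

Since the complex structure~$J$ is parallel, the Jacobi operator along
a unit speed geodesic~$\gamma$ is within $O(\epsilon)$ of
$-\operatorname{diag}(4,1,\dots,1)$ in a parallel normal frame that
starts with~$J\gamma'$. By the comparison theorem for matrix Riccati
equations \cite{EH}, the shape operator of the sphere of radius~$t$ is
within $O(\epsilon)$ of
$\operatorname{diag}(2\coth2t,\coth t,\dots,\coth t)$, uniformly
in~$t$. This gives the bound on the Laplacian. It also gives, for
$\rho=\rho_x$ and every unit vector~$v$,
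\begin{equation}\label{hess}
\Hess\rho\,(v,v)=2-\tfrac12d\rho(v)^2+\tfrac12d\rho(Jv)^2+O(\epsilon),
\end{equation}
which implies the estimate for $i\partial\dbar\rho$. Finally,
$|\dbar\rho_x|=\tanh d(x,\cdot)$.

For the second part, identify $\ball$ with~$X_j$ by normal coordinates
at $0$ and at~$x_j$, using a unitary map of the tangent spaces. By the
Jacobi equation, the metric and the complex structure of~$X_j$
converge locally uniformly to those of~$\ball$. So on a geodesic ball
of any fixed radius, the coordinate map $z\colon X_j\to\ball$ satisfies
$\dbar z\to0$ uniformly. H\"ormander's estimate, with a fixed large
multiple of~$\rho_{x_j}$ as weight to offset the Ricci curvature,
provides holomorphic maps~$\Psi_j$ with $\Psi_j-z\to0$ in~$L^2$.
Integration by parts gives $d\Psi_j-dz\to0$ in~$L^2$ on smaller balls.

The components of~$\Psi_j$ are harmonic. They therefore have uniform
interior $C^2$~bounds, by Schauder estimates in harmonic coordinates
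\cite{JK}. Hence $\Psi_j-z$ and $\Psi_j^*\omega_\ball-\omega_j$ tend
to zero uniformly on smaller balls. It follows that $\Psi_j$~is
injective there for large~$j$. Inverting, composing with automorphisms
of~$\ball$ near the identity, and taking a diagonal sequence gives the
maps~$\Phi_j$.

Pass to a subsequence along which $d\rho_{w_j}(x_j)$ converges. The
limit has length at most~$2$, so it is $db_\zeta(0)$ for some
$\zeta\in\overline\ball$, and $|\zeta|=\lim\tanh d(x_j,w_j)$. Along a
geodesic~$\gamma$ from~$x_j$, formula~\eqref{hess} shows that the
functions $\xi=d\rho_{w_j}(\gamma')$ and $\xi_*=d\rho_{w_j}(J\gamma')$
satisfy
\[
\xi'=2-\tfrac12\xi^2+\tfrac12\xi_*^2+O(\epsilon_j),\qquad
\xi_*'=-\xi\xi_*+O(\epsilon_j).
\]
The corresponding functions for~$b_\zeta$ satisfy the same equations
without the error terms. Continuous dependence of solutions completes
the proof.
\end{proof}

\begin{proof}[Proof of the oscillation lemma]
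Let $f$~be the holomorphic $n$-form that represents evaluation at~$w$
with respect to a unit frame, so that $|f|=|K(\cdot,w)|$. I claim that
\begin{equation}\label{weighted}
|f(w)|\ge1/C,\qquad \int|f|^2e^{3\rho_w/4}\,dV\le C,
\end{equation}
and that $f$~reproduces the value at~$w$ of every holomorphic $n$-form
in $L^2(e^{-3\rho_w/4})$.

Let $\chi_R$~be a radial function on~$\ball$ that equals~$1$ up to
hyperbolic distance~$R$ from the origin, vanishes beyond distance
$R+1$, and has gradient at most~$2$. Transfer the form
$\chi_R\,dz_1\wedge\dots\wedge dz_n$ to~$X$ by a nearly isometric chart
centered at~$w$, and call the result~$\alpha$. By the mean-value
property, the Bergman projection of~$\alpha$ on a large geodesic ball
about~$w$ is $a f'$. Here $f'$~is the analogue of~$f$ on that ball, and
$|a|$~is comparable to~$1$.

Put $u=\alpha-af'$ and $\psi=3\rho_w/4$. As in the argument of
Berndtsson and Charpentier \cite{BC}, the form~$ue^\psi$ is orthogonal
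to the holomorphic forms in $L^2(e^{-\psi})$. So H\"ormander's estimate
gives
\[
\bigl(\tfrac34-C\epsilon\bigr)\int|u|^2e^\psi
\le\int|\dbar\alpha+\dbar\psi\wedge u|^2e^\psi.
\]
Since $|\dbar\psi|^2\le9/16$, the term containing~$u$ can be absorbed,
and
\[
\int|u|^2e^\psi\le C\int|\dbar\alpha|^2e^\psi\le Ce^{-R/2}.
\]
The form~$u$ is holomorphic near~$w$, so $|u(w)|\le1/2$ if $R$~is fixed
sufficiently large. This proves \eqref{weighted} for~$f'$.

As the geodesic ball increases to~$X$, the forms~$f'$ converge to~$f$
locally uniformly by Ramadanov's theorem \cite{Ramadanov}. Being
bounded in $L^2(e^\psi)$, they also converge weakly there. The claim
follows, and with it the first two assertions of the lemma.

Suppose that the third assertion fails for a sequence
$(X_j,w_j,x_j)$ with $\epsilon_j\to0$. Take $\Phi_j$ and~$\zeta$ from
the comparison lemma, and consider the weights
\[
\varphi_j=\frac{n+2}2\bigl(\rho_{w_j}-\rho_{w_j}(x_j)\bigr)
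-\frac{n+1}2\rho_{x_j}.
\]
They are uniformly Lipschitz, they satisfy
$i\partial\dbar\varphi_j\ge\omega_j/4$, and
$\varphi_j-\rho_{w_j}/2$ is bounded for each~$j$. In the
charts~$\Phi_j$ they converge to the function~$\varphi$ given by
\[
e^{\varphi(z)}=|1-\langle z,\zeta\rangle|^{n+2}(1-|z|^2)^{-1/2}.
\]

Let $f_j$~be the reproducing form at~$w_j$, multiplied by the
constant $\lambda_j>0$ that makes $\int|f_j|^2e^{\varphi_j}=1$. The
definitions give
\begin{equation}\label{ratio}
\frac{U}{(\Pi U^2(x_j))^{1/2}}
=|f_j|\exp\Bigl(\frac{n+1}2\bigl(\rho_{w_j}-\rho_{w_j}(x_j)\bigr)\Bigr).
\end{equation}
By \eqref{weighted} and the mean-value inequality at~$w_j$,
\begin{equation}\label{lambda}
\lambda_je^{\varphi_j(w_j)/2}\le C.
\end{equation}
A subsequence of the forms $\Phi_j^*f_j$ converges locally uniformly
to $F\,dz_1\wedge\dots\wedge dz_n$, where $F$~is holomorphic and lies
in $L^2(\ball,e^\varphi)$.

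Let $Q$~be a polynomial that vanishes at~$\zeta$. I claim that
$\int_\ball Q\overline F=0$. First, $Q\in L^2(\ball,e^{-\varphi})$.
This is clear if $|\zeta|<1$. If $|\zeta|=1$, it holds because
$|z-\zeta|^2\le2|1-\langle z,\zeta\rangle|$ and the function
$(1-|z|^2)^{1/2}|1-\langle z,\zeta\rangle|^{-n-1}$ is integrable.

Transfer $\chi_RQ\,dz_1\wedge\dots\wedge dz_n$ to a form~$\alpha_j$
on~$X_j$. For large~$j$, H\"ormander's estimate solves
$\dbar u_j=\dbar\alpha_j$ with the norm of~$u_j$ in
$L^2(e^{-\varphi_j})$ at most a number~$\kappa(R)$ that tends to zero
as $R\to\infty$. The holomorphic form $\alpha_j-u_j$ has the
reproducing property established above, so
\[
|\langle\alpha_j,f_j\rangle|
\le|\langle u_j,f_j\rangle|
+\lambda_j|u_j(w_j)|+\lambda_j|\alpha_j(w_j)|.
\]
The first term on the right is at most~$\kappa(R)$.

Fix a large~$R$. For large~$j$, the form~$\alpha_j$ is holomorphic on
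the ball of radius~$1$ about~$w_j$, and so is~$u_j$. By the mean-value
inequality and~\eqref{lambda}, the second term is at most
$C\kappa(R)$. The third term vanishes for large~$j$ if $|\zeta|=1$. If
$|\zeta|<1$, it tends to zero, because $\lambda_j$~is then bounded and
$Q(\zeta)=0$. Letting $j\to\infty$ and then $R\to\infty$ proves the
claim.

Taking $Q=z^I-\zeta^I$ for every multi-index~$I$ determines the Taylor
coefficients of~$F$, and it gives
\[
F(z)=F(0)\,(1-\langle z,\zeta\rangle)^{-n-1}.
\]
In the charts~$\Phi_j$, the right side of~\eqref{ratio} therefore
converges locally uniformly to
\[
|F|\,(1-|z|^2)^{(n+1)/2}\,e^{(n+1)b_\zeta/2}=|F(0)|,
\]
which is constant. But its oscillation on the ball of radius~$1$
about~$x_j$ was assumed to exceed~$\delta$. This contradiction proves
the lemma.
\end{proof}

\section*{Open questions}
\begin{enumerate}
\item Is every smoothly bounded, strongly pseudoconvex Lu Qi-Keng
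domain contractible? The proof of the main theorem rests on a flat
bundle, so it says nothing about the higher homotopy groups.

\item Does the main theorem hold for all smoothly bounded pseudoconvex
domains, or even for all hyperconvex domains? One would need a
substitute for the trace lemma, which is false on the punctured disc.

\item The constant~$\epsilon$ in the pinching theorem comes from a
compactness argument. What is the largest pinching that excludes
zeroes, and how does it depend on the dimension?

\item Under the hypotheses of the pinching theorem, Bergman's
representative coordinates are defined on the whole manifold. When are
they injective?
\end{enumerate}

\end{document}
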